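\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mor}{Mor}

\begin{document}

\title{Universal geometrizations via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aizenbud and Bader which determines when
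the equivariant morphisms from a zero dimensional scheme to varieties admit a universal one.
A lemma on linear independence replaces Rosenlicht's theorem, and no Galois descent is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field.
A \emph{variety} is a $k$-scheme which is separated, of finite type and geometrically reduced;
it may be reducible or empty.
Let $\bfG$ be a $k$-group scheme which is a variety,
and let $\cC$ be the category of $\bfG$-varieties and $\bfG$-morphisms over $k$.
Let $\Gamma$ be a group with a homomorphism $\Gamma\to\bfG(k)$,
through which it acts on every object of $\cC$.

Suppose that $\Gamma$ also acts on a $k$-scheme $\bfY$, on which we impose no finiteness condition.
A $\Gamma$-equivariant $k$-morphism from $\bfY$ to an object of $\cC$ is called in \cite{AB23}
an equivariant geometrization of $\bfY$.
As we need no other kind, we simply call it a \emph{geometrization}.
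A geometrization $\phi_0:\bfY\to\bfX_0$ is \emph{universal} if every geometrization $\bfY\to\bfX$
equals $\theta\circ\phi_0$ for exactly one $\bfG$-morphism $\theta:\bfX_0\to\bfX$.
Equivalently, $(\bfX_0,\phi_0)$ represents the functor of geometrizations of $\bfY$.
When such a pair exists, $\bfY$ is \emph{representable in $\cC$}.
A $k$-algebra with a $\Gamma$-action is representable in $\cC$ when its spectrum is.

These notions were introduced by Aizenbud and Bader as a scheme theoretic counterpart of
the algebraic representations of ergodic actions studied in \cite{BF20}.
Our purpose is to give a simpler proof of their main theorem.

\begin{introthm}[Aizenbud--Bader, \cite{AB23}]\label{thm:main}
Let $\Gamma$ act on a geometrically reduced $k$-scheme $\bfY$ of dimension zero, and put $L=\cO(\bfY)$.
The following conditions are equivalent.
\begin{enumerate}
\item The scheme $\bfY$ is representable in $\cC$.
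\item The algebra $L$ is representable in $\cC$.
\item The algebra of invariants $L^\Gamma$ is finite dimensional over $k$.
\item The algebra $L^\Gamma$ is a finite product of finite separable field extensions of $k$.
\end{enumerate}
If $\Spec(L)\to\bfX_0$ is a universal geometrization, then so is its composition with the
canonical morphism $\bfY\to\Spec(L)$.
\end{introthm}

Taking $\bfY$ affine, we get the equivalence of (2), (3) and (4) for every
geometrically reduced zero dimensional $k$-algebra $L$ with a $\Gamma$-action.
Our proof gives slightly more than is stated:
except in the implication (3)$\Rightarrow$(4), it uses only that $\bfY$ is reduced.

The proof in \cite{AB23}, which is the only earlier one we know, first treats the case $L^\Gamma=k$.
It passes through dominant, essential and transitive geometrizations by three adjoint functors,
the last of which rests on Rosenlicht's theorem on generic quotients \cite[Theorem~2]{Ros56}.
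Galois descent then gives the sufficiency of (4).
Its necessity is proved by showing in turn that $L^\Gamma$ has finitely many idempotents,
that its factors are algebraic, and that their degrees are bounded.
We simplify each of these three parts.
\begin{itemize}
\item When $L^\Gamma=k$, we show directly that the image of $\bfG\times\bfY$ under a geometrization
is a single orbit. This follows from one lemma of linear algebra, Lemma~\ref{lem:indep},
and takes the place of both Rosenlicht's theorem and the adjoint functors.
\item When $L^\Gamma$ is a larger field, we solve the problem over $L^\Gamma$
and regard the solution as a $k$-variety. Nothing has to be descended.
\item The necessity of (4) is read off from the single test object $\mathbb{A}^1$.
\end{itemize}

Several ingredients are borrowed.
The reduction to affine $\bfY$ by a clopen partition is from \cite[\S3]{AB23}.
Choosing a minimal stabilizer and testing it against a product is the argument behind
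the algebraic hull of a cocycle \cite[\S9.2]{Zim84}, in the form given to it in
\cite[Theorem~4.3]{BF20} and used in \cite[\S4]{AB23}.
Lemma~\ref{lem:indep} adapts Artin's classical argument that invariant vectors which are independent
over the fixed field remain independent over the whole field.
The idea that the equations of an orbit closure have invariant coefficients underlies the usual proofs
of Rosenlicht's theorem, see \cite[Chapter~2]{PV94},
and determinants are used to control such equations in \cite[\S2]{BGR17}.
Our observation is that over a reduced zero dimensional base these arguments work at all points at once,
so that no generic quotient has to be built.

The elementary facts we need on zero dimensional schemes are proved in \S\ref{sec:zd}.
The case $L^\Gamma=k$ occupies \S\ref{sec:tran},
and Theorem~\ref{thm:main} is deduced from it in \S\ref{sec:proof}.

\section{Zero dimensional schemes}\label{sec:zd}

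Schemes, morphisms and products are over $k$ unless we indicate another base.
The letter $K$ always denotes a field extension of $k$.
Throughout the paper we use the following general facts.
\begin{enumerate}
\item[(a)] For all $k$-schemes $\bfS$ and $\bfT$, the projection $\bfT\times\bfS\to\bfS$ is open
\cite[Tag 0383]{SP}.
\item[(b)] If $\bfT$ is geometrically reduced and $\bfS$ is reduced, then $\bfT\times\bfS$ is reduced
\cite[Tag 035Z]{SP}.
\item[(c)] If $\bfS$ is a quasi-compact separated scheme over a ring $R$ and $R'$ is a flat $R$-algebra,
then $\cO(\bfS_{R'})=R'\otimes_R\cO(\bfS)$ \cite[Tag 02KH]{SP}.
\item[(d)] A morphism which becomes an isomorphism after a field extension is an isomorphism
\cite[Tag 02L4]{SP}.
\end{enumerate}

In this section $\bfY$ is a reduced zero dimensional scheme with a $\Gamma$-action, and $L=\cO(\bfY)$.
Thus the local ring at each $y\in\bfY$ is a field, the residue field $\kappa(y)$.

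\begin{lemma}\label{lem:inverse}
The non-vanishing locus of any $f\in L$ is clopen, and there is $f^*\in L$ with $f=f^2f^*$,
which is $\Gamma$-invariant if $f$ is.
The scheme $\Spec(L)$ is reduced and zero dimensional.
\end{lemma}

\begin{proof}
If $f$ vanishes at a point then its germ there is zero, so the zero set of $f$ is open as well as closed.
Define $f^*$ to be $0$ on this set and $1/f$ off it.
The relation $f(1-ff^*)=0$ shows that every non-unit in a local ring of $\Spec(L)$ is zero,
so these local rings are fields.
\end{proof}

\begin{prop}\label{prop:affine}
Composition with the canonical morphism $\pi:\bfY\to\Spec(L)$ is a bijection
from the geometrizations of $\Spec(L)$ to those of $\bfY$.
\end{prop}

\begin{proof}
Let $\phi:\bfY\to\bfX$ be a geometrization and cover $\bfX$ by affine open sets $\bfU_1,\dots,\bfU_m$.
Since $\bfU_i\cap\bfU_j$ is a finite union of principal open subsets of $\bfU_j$,
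its preimage is clopen in $\phi^{-1}(\bfU_j)$, by the first assertion of Lemma~\ref{lem:inverse}
for that scheme.
Hence each $\phi^{-1}(\bfU_i)$ is clopen in $\bfY$, and the sets
$\bfY_i=\phi^{-1}(\bfU_i)\setminus\bigcup_{j<i}\phi^{-1}(\bfU_j)$ form a clopen partition.
Now $\Spec(L)=\bigsqcup_i\Spec(\cO(\bfY_i))$, and $\bfY_i\to\bfU_i$ factors through $\Spec(\cO(\bfY_i))$.
This gives a morphism $\psi:\Spec(L)\to\bfX$ with $\phi=\psi\circ\pi$.

Since $\bfX$ is separated, two morphisms $\Spec(L)\to\bfX$ agree on a closed subscheme.
If they agree after composition with $\pi$, the ideal of this subscheme lies in the kernel of the
identity map $\pi^*:L\to\cO(\bfY)$, so they are equal.
Thus $\psi$ is unique.
For the same reason $\psi\circ\gamma=\gamma\circ\psi$ for every $\gamma\in\Gamma$.
\end{proof}

\section{Transitive geometrizations}\label{sec:tran}

In this section $\bfY=\Spec(L)$ is reduced and zero dimensional, and $L^\Gamma=k$.
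In particular $\bfY$ is non-empty.
Its only $\Gamma$-invariant clopen subsets are $\emptyset$ and $\bfY$,
since the characteristic function of such a subset lies in $L^\Gamma$.

We call a non-empty $\bfG$-variety $\bfX$ \emph{transitive} if, for every $K$,
any two points of $\bfX(K)$ lie in the same $\bfG(K)$-orbit after $K$ is suitably enlarged.

\begin{thm}\label{thm:erg}
The scheme $\bfY$ has a universal geometrization, and its target is transitive.
\end{thm}

The only result on algebraic groups that we use is the basic description of an orbit.

\begin{prop}[{\cite[III, \S3, 5.2]{DG70}}]\label{prop:DG}
Let $\bfX$ be in $\cC$, let $x\in\bfX(K)$, and let $\bfH\subseteq\bfG_K$ be the scheme theoretic
stabilizer of $x$, a closed subgroup scheme.
The orbit map $\bfG_K\to\bfX_K$, $g\mapsto gx$, is the composition of the faithfully flat quotient map
$\bfG_K\to\bfG_K/\bfH$ and an immersion $\bfG_K/\bfH\to\bfX_K$.
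\end{prop}

So the orbit of $x$, by which we mean the image of this map, is open in its closure.
If $\bfX$ is transitive, the immersion is surjective and has reduced target,
hence it is an isomorphism $\bfG_K/\bfH\cong\bfX_K$.

Let $\Gamma$ act on $\bfG\times\bfY$ by $\gamma(g,y)=(g\gamma^{-1},\gamma y)$.
For an open subscheme $\bfW\subseteq\bfG\times\bfY$ and $y\in\bfY(K)$,
we write $\bfW_y\subseteq\bfG_K$ for the fiber of $\bfW$ over $y$.

\begin{lemma}\label{lem:indep}
Let $\bfW\subseteq\bfG\times\bfY$ be a quasi-compact $\Gamma$-invariant open subscheme.
For every $K$ and every $y\in\bfY(K)$, the restriction map
$K\otimes_k\cO(\bfW)^\Gamma\to\cO(\bfW_y)$ is injective.
\end{lemma}

\begin{proof}
By (c), it suffices to treat the points $y\in\bfY$, with $K=\kappa(y)$.
Consider the $L$-module $M=\cO(\bfW)$.
As $\kappa(y)$ is the localization of $L$ at $y$, (c) identifies $\cO(\bfW_y)$ with the localization $M_y$.
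We prove by induction on $n\geq0$ that $k$-linearly independent elements $f_1,\dots,f_n\in M^\Gamma$
are $\kappa(y)$-linearly independent in $M_y$ for all $y$.

Let $n\geq1$.
By induction $f_1,\dots,f_{n-1}$ are independent in every $M_y$,
so they are a basis of a free submodule $N\subseteq M$.
The set of points at which $f_1,\dots,f_n$ are dependent is
\[ D=\{y\in\bfY\mid f_n\in N_y\}. \]
It is $\Gamma$-invariant.
It is open, being the union of the non-vanishing loci of those $s\in L$ for which $sf_n\in N$.

We claim that $D$ is also closed.
The $n$-fold fiber product of $\bfW$ over $\bfY$ is open in $\bfG^n\times\bfY$,
and it carries the regular function
\[ \delta(w_1,\dots,w_n)=\det\big(f_i(w_j)\big). \]
If $y\in D$ then $\delta$ vanishes on the fiber over $y$.
If $y\notin D$ then the $f_i$ stay independent over an algebraic closure $\Omega$ of $\kappa(y)$.
Since $\bfW_y$ is geometrically reduced and of finite type,
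they are independent as functions on the set $\bfW_y(\Omega)$.
Their vectors of values therefore span $\Omega^n$, and $\delta$ is non-zero at some point over $y$.
Thus $\bfY\setminus D$ is the projection of the open set $\{\delta\neq0\}$, and it is open by (a).

It follows that $D$ is empty or $D=\bfY$.
In the second case $f_n$ lies in $N$ locally, hence globally,
so $f_n=\sum_{i<n}c_if_i$ with unique $c_i\in L$.
By uniqueness the $c_i$ are $\Gamma$-invariant, so they lie in $k$.
This contradicts the independence of the $f_i$ over $k$.
\end{proof}

\begin{prop}\label{prop:orbit}
Every geometrization $\phi:\bfY\to\bfX$ factors through a locally closed $\bfG$-invariant subvariety
of $\bfX$ which is transitive.
\end{prop}

\begin{proof}
Define $a:\bfG\times\bfY\to\bfX$ by $a(g,y)=g\phi(y)$.
The equivariance of $\phi$ gives $a\circ\gamma=a$ for all $\gamma\in\Gamma$.
Let $\bfX'$ be the image of $a$, and let $\bfZ$ be its closure, with the reduced structure.
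By (b), $\bfG\times\bfY$ is reduced, so $a$ factors through $\bfZ$.

Let $\bfU\subseteq\bfZ$ be an affine open set and put $\bfW=a^{-1}(\bfU)$.
This open set is $\Gamma$-invariant,
and it is quasi-compact because $\bfG\times\bfY$ is quasi-compact and $\bfZ$ is separated.
As $\bfU$ is reduced and $\bfW\to\bfU$ is dominant, $a^*$ embeds $\cO(\bfU)$ in $\cO(\bfW)^\Gamma$.
By Lemma~\ref{lem:indep}, for every $y\in\bfY(K)$ the map
\[ \cO(\bfU_K)=K\otimes_k\cO(\bfU)\longrightarrow\cO(\bfW_y) \]
is injective.
This map is the pull back along the orbit map of $\phi(y)$, and its target is reduced.
Letting $\bfU$ vary and using Proposition~\ref{prop:DG}, we obtain:
\begin{equation}\label{eq:dense}
\text{for all $y\in\bfY(K)$, $\bfZ_K$ is reduced and the orbit of $\phi(y)$ is open and dense in it.}
\tag{$*$}
\end{equation}
Since $\bfY$ has a point over some algebraically closed field, $\bfZ$ is a variety.
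The set $\bfX'$ is the union of the images of the orbits in \eqref{eq:dense}
under the projections $\bfZ_K\to\bfZ$.
By (a) it is open in $\bfZ$, so it is a variety too, and $\phi=a(1,\cdot)$ factors through it.

After enlarging $K$, any $K$-point of $\bfX'$ has the form $g\phi(y)$ with $g\in\bfG(K)$ and $y\in\bfY(K)$.
Hence the action maps $\bfG\times\bfX'$ into $\bfX'$ as a set,
and also as a scheme, because $\bfG\times\bfX'$ is reduced.
Finally, by \eqref{eq:dense} the orbits of any two points $g\phi(y)$ and $g'\phi(y')$
are open and dense in $\bfZ_K$, so they meet.
Thus $\bfX'$ is transitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:erg}]
Fix a field $K$ and a point $y\in\bfY(K)$.
For a geometrization $\phi$, let $\bfH_\phi\subseteq\bfG_K$ be the scheme theoretic stabilizer of $\phi(y)$.
Geometrizations exist, for example $\bfY\to\Spec(k)$, and $\bfG_K$ is Noetherian.
So we may choose $\phi_0:\bfY\to\bfX_0$ for which $\bfH=\bfH_{\phi_0}$ is minimal.
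Passing to a subvariety does not change the stabilizer,
so by Proposition~\ref{prop:orbit} we may take $\bfX_0$ transitive.

Let $\psi:\bfY\to\bfX$ be any geometrization.
By Proposition~\ref{prop:orbit}, $(\phi_0,\psi)$ factors through a transitive subvariety
$\bfT\subseteq\bfX_0\times\bfX$.
Denote its two projections by $p$ and $q$.
The stabilizer $\bfH_{(\phi_0,\psi)}=\bfH\cap\bfH_\psi$ equals $\bfH$, by minimality.
Proposition~\ref{prop:DG} therefore identifies $p_K:\bfT_K\to(\bfX_0)_K$ with the identity of $\bfG_K/\bfH$.
By (d), $p$ is an isomorphism, and $\theta=q\circ p^{-1}$ is a $\bfG$-morphism with $\theta\circ\phi_0=\psi$.
Any such $\theta$ sends $\phi_0(y)$ to $\psi(y)$.
This determines $\theta_K$ on $(\bfX_0)_K\cong\bfG_K/\bfH$, and hence it determines $\theta$.
\end{proof}

\begin{remark}
In characteristic $\ell>0$ the scheme structure of the stabilizers matters.
The actions $g\cdot x=x+g$ and $g\cdot x=x+g^\ell$ of $\mathbb{G}_a$ on $\mathbb{A}^1$
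are transitive and have the same reduced stabilizer,
yet the equivariant map $x\mapsto x^\ell$ between them is not an isomorphism.
For this reason we do not use the reduced subgroups of \cite[\S4]{AB23}.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

Let $\bfY$ and $L$ be as in Theorem~\ref{thm:main}.
Proposition~\ref{prop:affine} gives the equivalence of (1) and (2), and also the last assertion of the theorem.

Let $\bfS$ be a geometrically reduced scheme and $A\subseteq\cO(\bfS)$ a finite dimensional subalgebra.
Then $\bar k\otimes_kA$ embeds in $\cO(\bfS_{\bar k})$, so it is reduced.
Hence $A$ is \'etale, that is, a finite product of finite separable field extensions of $k$.
With $\bfS=\bfY$ this proves (3)$\Rightarrow$(4), and the converse is clear.

It remains to show that $L$ is representable if and only if $L^\Gamma$ is \'etale.
By Lemma~\ref{lem:inverse} we may replace $\bfY$ by $\Spec(L)$,
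and from now on we use only that $\bfY$ is reduced and zero dimensional.

\begin{proof}[Proof of the ``only if'' direction]
Let $\phi_0:\bfY\to\bfX_0$ be universal, and let $\bfG$ act trivially on $\mathbb{A}^1$.
The geometrizations $\bfY\to\mathbb{A}^1$ are the elements of $L^\Gamma$,
and the $\bfG$-morphisms $\bfX_0\to\mathbb{A}^1$ form a subalgebra $A\subseteq\cO(\bfX_0)$.
By universality, $\phi_0^*:A\to L^\Gamma$ is an isomorphism.
So by Lemma~\ref{lem:inverse}, for each $f\in A$ there is $f^*\in A$ with $f=f^2f^*$.

Choose closed points $x_1,\dots,x_m$, one in each connected component of $\bfX_0$.
If $f\in A$ vanishes at all of them, then so does the idempotent $ff^*$.
This idempotent is then zero, and hence $f=0$.
Thus $A$ embeds in $\prod_i\kappa(x_i)$ and is finite dimensional.
As a subalgebra of $\cO(\bfX_0)$, it is \'etale.
\end{proof}

\begin{proof}[Proof of the ``if'' direction]
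Write $L^\Gamma=k_1\times\dots\times k_m$, where each $k_i$ is a finite separable extension of $k$.

\medskip
\noindent{\bf Case 1:} $L^\Gamma=k'$ is a field.\\
Then $\bfY$ is a reduced zero dimensional $k'$-scheme, on which $\Gamma$ acts by $k'$-automorphisms.
Theorem~\ref{thm:erg}, applied over $k'$ to the group $\bfG_{k'}$,
gives a geometrization $\phi_0:\bfY\to\bfX_0$ which is universal among those with values in
$\bfG_{k'}$-varieties.
Since $k'/k$ is finite and separable, $\bfX_0$ is also a variety over $k$,
and $\bfG$ acts on it through $\bfG\times\bfX_0=\bfG_{k'}\times_{k'}\bfX_0$.
For $\bfX$ in $\cC$ and any $k'$-scheme $\bfS$ we have
\[ \Mor_k(\bfS,\bfX)=\Mor_{k'}(\bfS,\bfX_{k'}). \]
For $\bfS=\bfY$ this bijection matches the $\Gamma$-equivariant morphisms on the two sides.
For $\bfS=\bfX_0$ it matches $\bfG$-morphisms with $\bfG_{k'}$-morphisms.
It is compatible with composition with $\phi_0$, so $\phi_0$ is universal over $k$ as well.

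\medskip
\noindent{\bf Case 2:} $m$ is arbitrary.\\
The idempotents of $L^\Gamma$ split $\bfY$ into $\Gamma$-invariant clopen subschemes
$\bfY_1,\dots,\bfY_m$ with $\cO(\bfY_i)^\Gamma=k_i$.
Case 1 provides universal geometrizations $\bfY_i\to\bfX_i$.
A morphism out of a disjoint union is given by its restrictions to the pieces,
so $\bfY\to\bfX_1\sqcup\dots\sqcup\bfX_m$ is universal.
\end{proof}

\end{document}
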